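\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\poly}{\mathrm{poly}}
\DeclareMathOperator{\dtw}{DTW}
\DeclareMathOperator{\ed}{ed}
\newcommand{\E}{\mathbb{E}}
\newcommand{\subpoly}{2^{O(\sqrt{\log n\log\log n})}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{The Communication and Sketching Complexity of\\ Dynamic Time Warping Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the randomized communication complexity of approximating
Dynamic Time Warping (DTW) distance up to polylogarithmic factors, and its
sketching complexity up to a factor of $n^{o(1)}$. Any protocol that computes
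an $\alpha$-approximation for strings of length $n$ must exchange
$\Omega(n/\alpha)$ bits, however many rounds it uses. This holds over three
letters, and it gives a space lower bound of $\Omega(n/(\alpha p))$ for
$p$-pass streaming algorithms. In the other direction, each string can be
compressed on its own to $n^{1+o(1)}/\alpha$ bits, in such a way that an
$\alpha$-approximation can be computed from the two sketches in polynomial
time. The sketch applies to every metric of polynomial size and aspect ratio.
Matching bounds were previously known only for one-way protocols.
\end{abstract}

\section{Introduction}\label{sec:intro}

Dynamic Time Warping (DTW) compares two time series while allowing either one
to pause. Both series are traversed from start to finish, the distances between
the current points are summed, and the cheapest traversal gives the distance.
The measure comes from speech recognition~\cite{SC78} and is now a standard
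tool for time series. Its dynamic program resembles that of edit distance, but
DTW is not a metric. Repeating a letter costs nothing if the letter has a
partner in the other string, and can cost a great deal if it does not.

Most theoretical work on DTW concerns running time. Exact computation needs
essentially quadratic time under the Strong Exponential Time
Hypothesis~\cite{ABW15,BK15}. Kuszmaul~\cite{Kus19} gave an $O(nk)$-time
algorithm for distance at most $k$, and a trade-off between time and
approximation. Boneh, Golan and Kociumaka~\cite{BGK26} recently showed that the
$O(nk)$ bound is conditionally optimal up to subpolynomial factors.
Wang~\cite{Wan26} proved conditional hardness of approximation for
deterministic algorithms and for run-length encoded inputs.

This paper asks how much information about two series is needed to approximate
their distance. Alice holds $x$, Bob holds $y$, and there are three standard
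models. In the \emph{sketching} model, each player sends one message to a
referee who sees neither string. In the \emph{one-way} model, Alice sends one
message to Bob. In the \emph{interactive} model, the players may exchange any
number of messages. Each model can simulate the one before it. Upper bounds are
therefore most useful for sketches, which allow the data to be discarded. Lower
bounds are most useful for interactive protocols, which simulate multi-pass
streaming algorithms.

Braverman, Charikar, Kuszmaul, Woodruff and Yang~\cite{BCKWY19} settled the
middle model: an $\alpha$-approximation takes $\widetilde\Theta(n/\alpha)$ bits
of one-way communication. Neither half of their proof carries over to the
neighboring model. Their protocol has Bob rebuild a version of $x$ from his own
copy of $y$, which a referee cannot do, and they showed that \emph{linear}
sketches need $\Omega(n)$ bits for every approximation factor. Their lower
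bound is a reduction from Index, which has an $O(\log n)$-bit protocol once Bob
may speak.

\subsection{Our Results}

We show that the answer is $n^{1+o(1)}/\alpha$ in all three models.

Our upper bound is a sketch of $(n/\alpha)\cdot\subpoly$ bits for any metric of
polynomial size and aspect ratio (Theorem~\ref{thm:sketch}). The players and
the referee run in polynomial time. To our knowledge, no sketch of sublinear
size was known for any factor $\alpha\le n^{1-\Omega(1)}$; the
locality-sensitive hashing of Driemel and Silvestri~\cite{DS17} gives a factor
linear in $n$. The construction uses the edit distance sketch of Kouck\'y and
Saks~\cite{KS24} as a black box, and all of our other losses are
polylogarithmic.

Our lower bound is $\Omega(n/\alpha)$ bits for randomized protocols with any
number of rounds (Theorem~\ref{thm:lower}). It holds for every fixed metric
with at least three points, such as $\{0,1,2\}\subset\mathbb R$. For such a
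metric and constant $\alpha$, sending the whole string is thus optimal up to a
constant factor. Over the uniform metric, even deciding whether
$\dtw(x,y)\le 5$ takes $\Omega(n)$ bits. The same question for edit distance
takes $O(\log n)$ bits~\cite{Orl91}. We deduce lower bounds for multi-pass
streaming and quantum communication (Corollary~\ref{cor:stream}). We also
observe that with interaction, the upper bound of~\cite{BCKWY19} needs no
assumption on the aspect ratio (Proposition~\ref{prop:aspect}).

\begin{table}[htb]
\renewcommand{\arraystretch}{1.25}
\centering
\begin{tabular}{llll}
\hline\hline
Model & Metric Space & Bound & Reference\\
\hline
Sketch & poly.\ size and aspect ratio & $(n/\alpha)\cdot\subpoly$ & Theorem~\ref{thm:sketch}\\
One-way & poly.\ size and aspect ratio & $O((n/\alpha)\log^3 n)$ & \cite{BCKWY19}\\
One-way & three points & $\Omega(n/\alpha)$ & \cite{BCKWY19}\\
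Interactive & poly.\ size & $O((n/\alpha)\log^3 n)$ & Proposition~\ref{prop:aspect}\\
Interactive & three points$^*$ & $\Omega(n/\alpha)$ & Theorem~\ref{thm:lower}\\
$p$-pass stream & three points$^*$ & $\Omega(n/(\alpha p))$ & Corollary~\ref{cor:stream}\\
Quantum & three points$^*$ & $\Omega(\sqrt{n/\alpha})$ & Corollary~\ref{cor:stream}\\
\hline
\end{tabular}
\caption{Bounds for an $\alpha$-approximation of DTW on strings of length at
most $n$. $^*$The constant depends on the ratio of the largest to the smallest
distance among the three points.}
\label{tab:results}
\end{table}

Table~\ref{tab:results} collects these bounds. Two gaps remain. We do not know
whether the $n^{o(1)}$ overhead of the sketch can be made polylogarithmic, and
we do not give a streaming algorithm that matches the streaming lower bound.

Several ingredients come from earlier work. Passing to a tree
metric~\cite{FRT04}, and comparing run-collapsed strings by edit distance, are
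both from~\cite{BCKWY19}. The fact that two disjoint cheap alignments force a
string to be compressible was used by Kociumaka, Porat and
Starikovskaya~\cite{KPS21} and by Cassis, Kociumaka and Wellnitz~\cite{CKW23}.
We prove the version we need. Long runs that force equal letters to be matched
appear in the lower bounds of~\cite{BCKWY19,Wan26}.

Section~\ref{sec:prelim} contains definitions and the results that we cite.
Section~\ref{sec:overview} states the main theorems and explains their proofs.
Sections~\ref{sec:upper} and~\ref{sec:lower} prove the upper and lower bounds.

\section{Preliminaries}\label{sec:prelim}

Throughout, $(\Sigma,d)$ is a finite metric space known to all parties, and
$x,y$ are nonempty strings over $\Sigma$ of length at most $n$. The
\emph{aspect ratio} of $\Sigma$ is its largest distance divided by its smallest
nonzero distance. A \emph{run} of a string is a maximal interval of equal
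letters. To \emph{collapse} a string is to shorten every run to one letter.

\paragraph{Dynamic Time Warping Distance}
A \emph{cell} is a pair $(a,b)$ consisting of a position of $x$ and a position
of $y$.

\begin{defn}
A \emph{warping path} is a sequence of cells from $(1,1)$ to $(|x|,|y|)$ with
steps $(1,0)$, $(0,1)$ and $(1,1)$. Its cost is the sum of $d(x_a,y_b)$ over
its cells. The least cost of a warping path is $\dtw(x,y)$. We write $\dtw_u$
when another distance $u$ is used in place of $d$.
\end{defn}

A warping path has fewer than $2n$ cells. There is a path of cost zero exactly
when $x$ and $y$ have the same collapse.

\paragraph{Communication Complexity}
All protocols use public randomness and must be correct with probability at
least $2/3$ on every input. The cost of a protocol is the largest number of
bits it sends. A sketch is \emph{efficient} if the players and the referee run
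in polynomial time.

\begin{defn}[$\alpha$-DTW]
For $1\le\alpha\le n$, the $\alpha$-DTW problem is to output a number $t$ with
$\dtw(x,y)\le t\le\alpha\dtw(x,y)$.
\end{defn}

In \emph{set disjointness}, the players hold subsets of an $N$-element universe
and must decide whether they intersect. This takes $\Omega(N)$ bits of
interactive randomized communication~\cite{KS92,Raz92}, and $\Omega(\sqrt N)$
qubits of quantum communication~\cite{Raz03}.

\paragraph{Alignments and Parses}
We write $\ed$ for edit distance and $X(p..p']$ for $X[p+1]\cdots X[p']$. An
\emph{alignment} of strings $X$ and $Y$ is a lattice path from $(0,0)$ to
$(|X|,|Y|)$ with steps $(1,0)$, $(0,1)$ and $(1,1)$. A diagonal step into
$(s,t)$ is allowed only if $X[s]=Y[t]$, and is said to \emph{match} $s$ with
$t$. The \emph{cost} of an alignment is its number of non-diagonal steps. Every
alignment has cost at least $\ed(X,Y)$, and a sequence of $k$ edits gives an
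alignment of cost at most $2k$.

\begin{thm}[Kouck\'y and Saks~\cite{KS24}]\label{thm:ks}
For every $K\ge1$, there is an efficient sketch of $K\cdot\subpoly$ bits for
strings of length at most $n$ over an alphabet of size $\poly(n)$, with the
following property. Given the sketches of $X$ and $Y$, with probability at
least $1-1/n$ the referee outputs an optimal sequence of edits from $X$ to $Y$
if $\ed(X,Y)\le K$, and outputs ``large'' otherwise.
\end{thm}

When $\ed(X,Y)\le K$, the referee thus obtains an alignment of cost at most
$2\ed(X,Y)$, together with all of its unmatched symbols.\footnote{It suffices
that each edit reports the symbol it writes. Run the recovery in both
directions. A position left unmatched by the first alignment is joined, by a
path alternating between the two matchings, to a position whose symbol is
reported.}

A \emph{parse} of a string, in the sense of Lempel and Ziv, divides it into
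phrases. Each phrase is either a single symbol or has an occurrence that starts
earlier in the string. For length and alphabet size $\poly(n)$, a parse with
$z$ phrases encodes the string in $O(z\log n)$ bits. The greedy algorithm finds
a parse with the fewest phrases.

\paragraph{Hierarchies}
A \emph{hierarchy} of height $L$ is a sequence of partitions of $\Sigma$ into
\emph{clusters}, indexed by levels $0,\dots,L$. Level $0$ consists of
singletons, level $L$ consists of one cluster, and each level refines the next.
The hierarchy defines a distance $u$. We put $u(s,s)=0$, and for $s\ne t$ we
put $u(s,t)=2^i$, where $i$ is the first level at which $s$ and $t$ share a
cluster.

\begin{thm}[Fakcharoenphol, Rao and Talwar~\cite{FRT04}]\label{thm:frt}
Let $\Sigma$ have size and aspect ratio $\poly(n)$, scaled so that its smallest
nonzero distance is $2$. One can sample in polynomial time a hierarchy of
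height $O(\log n)$ such that, for all $s,t\in\Sigma$, we have $d(s,t)\le u(s,t)$
always and $\E[u(s,t)]\le O(\log n)\cdot d(s,t)$.
\end{thm}

\section{Technical Overview}\label{sec:overview}

\paragraph{Complexity Upper Bounds:}
Consider first the uniform metric. If $\dtw(x,y)>n/\alpha$, then a trivial
estimate is within a factor $O(\alpha)$. Otherwise the collapsed strings are at
edit distance $O(n/\alpha)$, and Theorem~\ref{thm:ks} gives the referee one
cheap alignment $A$ of them. This is not enough. The alignment $A$ ignores run
lengths, so it may delete a very long run that the optimal warping path $B$
manages to keep. The referee must reason about alignments that he has not been
told about. The known encoding of all alignments of cost $k$ takes
$\widetilde O(k^2)$ bits~\cite{KPS21}, which for $k=n/\alpha$ saves nothing
unless $\alpha\gg\sqrt n$.

\medskip\noindent\emph{Charging Descriptions to Length.}
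Look at a region where $A$ and $B$ run apart, and suppose that together they
make $e$ edits there. Then the collapsed strings in the region can be described
in $O(e\log n)$ bits. If the region contains $O(\alpha e)$ letters of the
original strings, the referee can afford to pay for every one of them. If it
contains more, then one of the players holds a piece that compresses to
$O(\log n)$ bits per $\alpha$ original letters. The players know neither $A$
nor $B$, but they do not need to. They can afford to send \emph{every} piece
that compresses this well.

\medskip\noindent\emph{Joining the Scales.}
For a general metric, we pass to a hierarchy and do the above at each level.
The referee then has partial knowledge at each level, expressed in different
coordinates and relative to unrelated alignments. He must certify a single
warping path. To make this possible, we sketch the sequence of
\emph{transitions} between clusters. Transitions at a high level can be counted
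among those at a low level, and unknown transitions cancel in matched pairs. So
the referee can convert between levels without knowing most of either string.
His estimate is the value of a shortest path that moves between levels as it
goes.

\begin{thm}[Main Upper Bound]\label{thm:sketch}
Let $\Sigma$ have size and aspect ratio $\poly(n)$, and let $1\le\alpha\le n$.
Then $\alpha$-DTW has an efficient sketch of $(n/\alpha)\cdot\subpoly$ bits.
\end{thm}

\paragraph{Complexity Lower Bounds:}
We reduce from set disjointness on $N$ elements. One could compare the sets
element by element, for instance with the Boolean gadgets of~\cite{Wan26}. But
then close pairs of strings pay for each element. Their distance is about $N$,
the penalty runs need length about $\alpha N$, and the resulting bound is only
$\sqrt{n/\alpha}$. For a tight bound, all elements but one must be passed at no
cost.

We therefore store the sets entirely in the run lengths. The two collapsed
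strings are fixed and periodic, and Alice's is longer by one period. A warping
path must lose this period somewhere, and it is free before and after doing so.
We arrange that the period can be lost only in two halves. Skipping a half
requires short runs in Alice's string. Between the two skips the strings are
out of phase, which requires a short run at the same place in Bob's string. So
a cheap path exists exactly when the sets intersect.

\begin{thm}[Main Lower Bound]\label{thm:lower}
Suppose that $\Sigma$ contains three points whose pairwise distances are within
a factor $\Delta$ of each other, and let $1\le\alpha\le n$. Then every
interactive randomized protocol for $\alpha$-DTW uses
$\Omega(n/(\alpha\Delta))$ bits.
\end{thm}

\section{Upper Bounds}\label{sec:upper}

Subsection~\ref{sub:lens} proves the compression lemma.
Subsection~\ref{sub:sketch} defines the sketch for a fixed hierarchy, and
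Subsection~\ref{sub:chains} defines and analyzes the referee's estimate.
Subsection~\ref{sub:finite} deduces Theorem~\ref{thm:sketch}.
Subsection~\ref{sub:aspect} treats interactive protocols.

\subsection{Where Two Alignments Differ}\label{sub:lens}

Let $A$ and $B$ be alignments of $X$ and $Y$, and cut both at their common
vertices. A piece on which they differ is a \emph{lens}. If it runs from
$(p,q)$ to $(p',q')$, its \emph{box} is $[p,p']\times[q,q']$. Its \emph{cost}
is the total number of non-diagonal steps that $A$ and $B$ make in it, which is
at least $1$.

\begin{lem}[Lenses Are Compressible]\label{lem:lens}
Suppose that a lens has cost $e$ and box $[p,p']\times[q,q']$. Then every
substring of $X(p..p']$ or of $Y(q..q']$ has a parse with at most $5e$ phrases.
\end{lem}

\begin{proof}
By symmetry, it suffices to consider $X$. Two different steps can meet only at
a lattice point, so the two paths, viewed as curves, meet only at the ends of
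the lens. Hence one stays on a fixed side of the other. After exchanging their
names if necessary, we may assume that whenever a position $t\in(q,q']$ of $Y$
is matched with $s'$ by $A$ and with $s$ by $B$, we have $s'<s$. In this
situation $X[s]=X[s']$, and we say that $s$ is \emph{copied} with \emph{shift}
$s-s'$. We record three facts.

First, every shift is at most $e$. Indeed, each of $s-t$ and $s'-t$ differs
from $p-q$ by at most the number of non-diagonal steps of the corresponding
path.

Second, at most $e$ positions of $(p,p']$ are not copied. Such a position is
either unmatched by $B$, or matched by $B$ with a position that $A$ leaves
unmatched.

Third, there are at most $e$ positions $s$ such that $s$ and $s+1$ are copied
with different shifts. For such an $s$, either $B$ makes a non-diagonal step
between its matches of $s$ and $s+1$, or $B$ matches them with consecutive
positions $t,t+1$ and $A$ makes a non-diagonal step between its matches of $t$
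and $t+1$. Different values of $s$ give different steps.

Now take a substring. Make single-symbol phrases of its first $e$ symbols and
of its symbols that are not copied. The remaining positions split into at most
$2e+1$ intervals of constant shift. Since shifts are at most $e$, each of these
intervals has an earlier occurrence inside the substring. The total is at most
$4e+1\le5e$ phrases.
\end{proof}

\subsection{The Sketch Over a Hierarchy}\label{sub:sketch}

Fix a hierarchy of height $L=O(\log n)$ with distance $u$, on an alphabet of
size $\poly(n)$. Fix an integer $1\le\beta\le n$ and let
$K=\lceil n/\beta\rceil$. This subsection and the next prove the following.

\begin{prop}[Sketch for Hierarchies]\label{prop:hier}
There is an efficient sketch of $K\cdot\subpoly$ bits from which, with
probability $1-O((\log n)/n)$, the referee computes a number $t$ with
\[
\dtw_u(x,y)\le t\le400\beta\cdot\dtw_u(x,y).
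\]
\end{prop}

We give the definitions for $x$. Those for $y$ are the same.

An \emph{$i$-run} of $x$ is a maximal interval of positions whose letters lie
in one level-$i$ cluster. Number the $i$-runs $0,1,2,\dots$, and let
$\rho^x_i(a)$ be the number of the $i$-run that contains position $a$. The
\emph{transition string} $X_i$ has as its $s$-th symbol the ordered pair formed
by the clusters of $i$-runs $s-1$ and $s$. The cell $(a,b)$ \emph{projects} at
level $i$ to the point $(\rho^x_i(a),\rho^y_i(b))$ in the alignment grid of
$X_i$ and $Y_i$.

Divide $x$ into at most $K$ \emph{blocks} of $\beta$ consecutive positions,
where the last block may be shorter. Number the blocks from $1$. The first and
last positions of each block are \emph{marked}. The \emph{address} of position
$a$ is the sequence
\[
\bigl(\text{block number of }a,\ \rho^x_L(a),\ \rho^x_{L-1}(a),\ \dots,\ \rho^x_0(a)\bigr).
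\]

\paragraph{The Sketch}
The sketch of $x$ has three parts.
\begin{enumerate}
\item The length $|x|$, the letter $x_1$, and the addresses of all marked
positions.
\item For each level $i$, the sketch of $X_i$ from Theorem~\ref{thm:ks}, with
threshold $K$.
\item For each level $i$, each power of two $z\le K$, and each block whose
number is a multiple of $z$, two substrings of $X_i$. Let $r=\rho^x_i(a)$,
where $a$ is the first position of the block. Among substrings that have a
parse with at most $5z$ phrases, we take the longest of the form $X_i(l..r]$
and the longest of the form $X_i(r..l]$. Each is sent as a parse. We call the
positions that they cover \emph{transmitted}.
\end{enumerate}
The first part has $O(K\log^2n)$ bits. In the third part, each pair $(i,z)$
contributes at most $2K/z$ parses of $O(z\log n)$ bits, for a total of
$O(K\log^3n)$ bits. Thus the sketch has the claimed size, and it is computable
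in polynomial time.

\paragraph{What the Referee Knows}
Condition on the event that all recoveries from Theorem~\ref{thm:ks} are
correct. Call level $i$ \emph{open} if $\ed(X_i,Y_i)\le K$. Level $L$ is open,
since $X_L$ and $Y_L$ are empty. At an open level the referee has an alignment
$A_i$ of cost at most $2\ed(X_i,Y_i)$.

A pair of positions matched by $A_i$ is \emph{hidden} if neither position is
transmitted. The referee knows every symbol of $X_i$ and $Y_i$ outside the
hidden pairs.

\begin{defn}
A point $(p,q)$ is \emph{readable} at level $i$ if that level is open and, for
every hidden pair $(s,t)$, we have $s\le p$ if and only if $t\le q$.
\end{defn}

Every vertex of $A_i$ is readable, and the referee can test whether a point is
readable.

\begin{lem}[Changing Levels]\label{lem:read}
Let $(p,q)$ be readable at level $i$, and let $(a,b)$ be any cell that projects
to it. From $i$, $p$ and $q$, the referee can compute
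$\rho^y_j(b)-\rho^x_j(a)$ for every $j\ge i$. He can also decide whether $x_a$
and $y_b$ share a level-$i$ cluster.
\end{lem}

\begin{proof}
Let $f$ be any vector-valued function of a transition symbol. The referee can
compute
\[
\sum_{t\le q}f(Y_i[t])-\sum_{s\le p}f(X_i[s]),
\]
because each hidden pair either contributes equally to both sums or appears in
neither.

For the first claim, let $f(C,C')$ be $1$ if the clusters $C$ and $C'$ lie in
different level-$j$ clusters, and $0$ otherwise. Every boundary between
$j$-runs is a boundary between $i$-runs, so the two sums are $\rho^y_j(b)$ and
$\rho^x_j(a)$.

For the second claim, give each level-$i$ cluster $C$ its own basis vector
$\mathbf e_C$, and let $f(C,C')=\mathbf e_{C'}-\mathbf e_C$. Both sums
telescope. Since the referee knows $x_1$ and $y_1$, he obtains the difference
between the basis vectors of the clusters of $y_b$ and $x_a$.
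\end{proof}

\subsection{The Referee's Estimate}\label{sub:chains}

A \emph{site} of level $i$ is a nonempty intersection of a block with an
$i$-run. Its \emph{name} is the initial part of the address of any of its
positions, down to and including the level-$i$ entry. Two sites of the same
string are nested if one name is a prefix of the other. Otherwise they are
disjoint intervals, and they occur in the lexicographic order of their names.
Write $\sigma\preceq\sigma'$ if $\min\sigma\le\max\sigma'$. This holds exactly
when the sites are nested or $\sigma$ comes first, so it can be decided from
the names.

\begin{defn}[Pins, Links and Chains]\label{def:chain}
A \emph{pin} of level $i$ is a pair $(\sigma,\tau)$ of level-$i$ sites of $x$
and $y$, such that at least one of them contains a marked position and their
$i$-run numbers form a readable point at level $i$.

A \emph{link} of level $i$ leads from one pin to another (possibly the same
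one), both of level at most $i$. It must satisfy three conditions.
\begin{itemize}
\item In each string, the block number increases by $0$ or $1$.
\item The $i$-run numbers go from $(p,q)$ to $(p+w,q+w)$ for some $w\ge0$.
\item For each $0\le v\le w$, the point $(p+v,q+v)$ is readable at level $i$,
and the two $i$-runs with these numbers have the same cluster.
\end{itemize}
The \emph{price} of the link is $2^i$ if $i\ge1$, and $0$ if $i=0$.

A \emph{chain} is a sequence of pins
$(\sigma_0,\tau_0),\dots,(\sigma_M,\tau_M)$ with $M\ge1$, together with a link
from each pin to the next. We require that $(1,1)\in\sigma_0\times\tau_0$, that
$(|x|,|y|)\in\sigma_M\times\tau_M$, and that $\sigma_l\preceq\sigma_m$ and
$\tau_l\preceq\tau_m$ for all $l<m$. The price of a chain is the sum of the
prices of its links.
\end{defn}

The referee outputs $4\beta$ times the least price of a chain. The next three
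lemmas prove Proposition~\ref{prop:hier}.

\begin{lem}[Efficiency]
The referee can find the least price of a chain in polynomial time.
\end{lem}

\begin{proof}
He first lists the pins by name. Suppose that $\sigma$ contains a marked
position; the other case is symmetric. The name of $\sigma$ is a prefix of a
known address. For each $q$ that forms a readable point with the $i$-run number
of $\sigma$, Lemma~\ref{lem:read} gives the higher run numbers of $i$-run $q$
of $y$. The addresses of the marked positions of $y$ show which blocks this run
meets. This gives the names of all possible sites $\tau$. There are
polynomially many pins, and Lemma~\ref{lem:read} also lets the referee test for
links.

To enforce the order condition, he remembers in each string the earlier site
whose name is lexicographically largest, where a name precedes its extensions.
This site has the largest minimum among the earlier sites, so a new site need
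only be compared with it. The cheapest chain is therefore a shortest path in a
graph of polynomial size, whose states consist of the current pin and the two
remembered sites.
\end{proof}

\begin{lem}[Chains Give Warping Paths]
If there is a chain of price $P$, then $\dtw_u(x,y)\le4\beta P$.
\end{lem}

\begin{proof}
For $m<M$, let $a_m=\max_{l\le m}\min\sigma_l$, and let $a_M=|x|$. By the order
condition, $a_m\in\sigma_m$. Moreover $1=a_0\le\dots\le a_M=|x|$. Define
$b_m\in\tau_m$ in the same way.

Suppose that the link from pin $m$ to pin $m+1$ has level $i$. Positions
$a_m,\dots,a_{m+1}$ of $x$ pass through the $i$-runs $p,\dots,p+w$. Positions
$b_m,\dots,b_{m+1}$ of $y$ pass through the $i$-runs $q,\dots,q+w$, which have
the same clusters. Pairing these runs in order gives a path from $(a_m,b_m)$ to
$(a_{m+1},b_{m+1})$ in which the two letters of each cell share a level-$i$
cluster. So each cell costs at most the price of the link. The path meets at
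most two blocks of each string, so it has at most $4\beta$ cells. Concatenating
these paths proves the lemma.
\end{proof}

\begin{lem}[Warping Paths Give Chains]
There is a chain of price at most $100\dtw_u(x,y)$.
\end{lem}

\begin{proof}
Let $\pi$ be an optimal warping path for $u$. Call a cell an
\emph{$i$-mismatch} if its letters lie in different level-$i$ clusters, and let
$m_i$ be the number of $i$-mismatches on $\pi$. A cell of cost $2^j$ is an
$i$-mismatch exactly when $i<j$, so
\begin{equation}\label{eq:levels}
\sum_{i}2^im_i\le\dtw_u(x,y).
\end{equation}

\paragraph{Building the Chain}
The \emph{anchors} of $\pi$ are its first cell, its last cell, and each cell at
which it enters a new block of either string. (If $\pi$ has only one cell, we
list it twice.) Each anchor has a marked coordinate. A \emph{segment} is the
part of $\pi$ from one anchor to the next, including both. There are at most
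$2K$ segments.

A segment is \emph{good} at level $i$ if it has no $i$-mismatch and all of its
cells project to readable points at level $i$. Otherwise it is \emph{bad} at
level $i$. Every segment is good at level $L$. Assign to each segment the least
level at which it is good. Assign to each anchor the least level assigned to a
segment that it bounds.

An anchor of level $i$ gives a pin, namely the two level-$i$ sites that contain
its coordinates. A segment of level $i$ gives a level-$i$ link between the pins
at its ends. Indeed, the segment has no $i$-mismatch, so the two strings change
cluster at the same steps and the projection moves diagonally. The order
condition holds because $\pi$ is monotone. So we have a chain.

We will show that
\begin{equation}\label{eq:bad}
\text{at most $50m_i$ segments are bad at level $i$.}
\end{equation}
A segment of level $i+1$ is bad at level $i$. Hence the price of the chain is
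at most $\sum_i2^{i+1}\cdot50m_i$, and the lemma follows
from~\eqref{eq:levels}.

\paragraph{Counting Bad Segments}
Fix $i$. We turn the projection of $\pi$ into an alignment $B$ of $X_i$ and
$Y_i$. If neither end of a step of $\pi$ is an $i$-mismatch, then the step
projects either to a single point or to a diagonal step on equal symbols. There
are at most $2m_i$ other steps, and we realize the projection of each by at
most two non-diagonal steps. Thus $B$ passes through the projection of every
cell of $\pi$, and has cost at most $4m_i$. In particular,
$\ed(X_i,Y_i)\le4m_i$.

If level $i$ is not open, then $K<4m_i$. There are then fewer than $8m_i$
segments in total, and~\eqref{eq:bad} holds.

Suppose that level $i$ is open. At most $2m_i$ segments contain an
$i$-mismatch. Every other bad segment has a cell that projects to an unreadable
point. Such a point lies on $B$ but not on $A_i$, so it is an inner vertex of a
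lens of $A_i$ and $B$. The alignment $A_i$ has cost at most $8m_i$, so the
lenses have total cost at most $12m_i$. It remains to show that if a lens of
cost $e$ contains an unreadable point, then at most $4e$ segments have a cell
projecting to one of its inner vertices. This gives the total
$2m_i+48m_i$ in~\eqref{eq:bad}.

Let the lens have box $[p,p']\times[q,q']$. Say that a block of $x$
\emph{starts in the lens} if its first position has $i$-run number in $[p,p']$,
and similarly for $y$ and $[q,q']$. We claim that fewer than $2e$ blocks of $x$
start in the lens. Suppose otherwise, and choose a power of two $z$ with
$e\le z<2e$. These blocks are consecutive, so $z\le K$ and one of them has a
number divisible by $z$. Let $r\in[p,p']$ be the $i$-run number of its first
position. By Lemma~\ref{lem:lens}, both $X_i(p..r]$ and $X_i(r..p']$ have
parses with at most $5z$ phrases. So all of $X_i(p..p']$ is transmitted. Every
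hidden pair is then matched by $A_i$ either before $(p,q)$ or after $(p',q')$.
This makes every point of the box readable, a contradiction. In the same way,
fewer than $2e$ blocks of $y$ start in the lens.

The cells of $\pi$ that project to inner vertices of the lens are consecutive.
Each anchor among them enters a block that starts in the lens, and each block
is entered at most once. So there are at most $2(2e-1)$ anchors among these
cells, and the cells meet at most $2(2e-1)+1\le4e$ segments.
\end{proof}

\subsection{Sketch for Finite Metrics}\label{sub:finite}

\begin{thm}[Theorem~\ref{thm:sketch} restated]
Let $\Sigma$ have size and aspect ratio $\poly(n)$, and let $1\le\alpha\le n$.
Then $\alpha$-DTW has an efficient sketch of $(n/\alpha)\cdot\subpoly$ bits.
\end{thm}

\begin{proof}
We may assume that $n$ is large. The parties use the public randomness to
sample a hierarchy from Theorem~\ref{thm:frt}. We always have
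$\dtw(x,y)\le\dtw_u(x,y)$. Apply Markov's inequality to the $u$-cost of a fixed
optimal path for $d$. For some constant $c$, it shows that
$\dtw_u(x,y)\le c\log n\cdot\dtw(x,y)$ with probability at least $9/10$.

Let $\beta=\lfloor\alpha/(400c\log n)\rfloor$. If $\beta=0$, the players send
their strings, using $O(n\log n)=O((n/\alpha)\log^2n)$ bits. Otherwise they use
Proposition~\ref{prop:hier}, with $K=O((n/\alpha)\log n)$. With probability at
least $2/3$, the output lies between $\dtw(x,y)$ and
$400\beta c\log n\cdot\dtw(x,y)\le\alpha\dtw(x,y)$.
\end{proof}

\subsection{Interaction Removes the Aspect Ratio}\label{sub:aspect}

\begin{prop}\label{prop:aspect}
Let $\Sigma$ be any metric of size $\poly(n)$, and let $1\le\alpha\le n$. Then
$\alpha$-DTW has an interactive protocol that uses $O((n/\alpha)\log^3n)$ bits.
\end{prop}

\begin{proof}
If $\alpha<2$, Alice sends $x$. Otherwise, for $r\ge0$, join two letters if
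their distance is at most $r$. Say that $r$ is \emph{sufficient} if $x$ and $y$
have the same collapse after each letter is replaced by its connected
component. This property is monotone in $r$. By binary search over the
distances in $\Sigma$, the players find the least sufficient $r$. This takes
$O(\log n)$ equality tests, each with $O(\log n)$ bits and error $1/n$.

If $r=0$, the answer is $0$. Otherwise every warping path has a cell of cost at
least $r$, and some path has all its cells within components. So
$r\le\dtw(x,y)\le R$, where $R=2n|\Sigma|r$. For $s\ne t$, define
\[
d'(s,t)=\min\{d(s,t),R\}+\frac r{2n}.
\]
This is a metric of aspect ratio $\poly(n)$. The $d'$-cost of a path is at
least the minimum of $R$ and its $d$-cost, and at most its $d$-cost plus $r$.
Hence $\dtw(x,y)\le\dtw_{d'}(x,y)\le2\dtw(x,y)$. For metrics of polynomial size
and aspect ratio, \cite{BCKWY19} gives a one-way protocol for $(\alpha/2)$-DTW
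with $O((n/\alpha)\log^3n)$ bits. The players run it for $d'$ a constant number
of times and take the median.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

Subsection~\ref{sub:twoway} gives the reduction from set disjointness.
Subsection~\ref{sub:stream} applies it to streaming and quantum communication.

\subsection{Lower Bound for Interactive Protocols}\label{sub:twoway}

Name the three points $0$, $1$ and $2$. A \emph{mismatch} is a cell whose two
letters differ. Fix integers $N\ge1$ and $H\ge2$. Alice holds a set $S$ and Bob
holds a set $T$, both contained in $\{0,\dots,N-1\}$. They form the strings
\[
x=0^H\,g_0\,0^H\,g_1\,0^H\cdots g_{4N-1}\,0^H,
\qquad
y=0^H\,h_0\,0^H\,h_1\,0^H\cdots h_{4N-3}\,0^H,
\]
where exponents denote repetition and
\[
g_j=\begin{cases}
1^H & \text{if $j$ is odd},\\
1\,2 & \text{if $j$ is even and $\lfloor j/4\rfloor\in S$},\\
1^H\,2 & \text{otherwise},
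\end{cases}
\qquad
h_j=\begin{cases}
1^H & \text{if $j$ is odd},\\
1^H\,2 & \text{if $j=4i$ for some $i\in T$},\\
1^H\,2^H & \text{otherwise}.
\end{cases}
\]
We call the $g_j$ and $h_j$ \emph{words}, and we call the runs of $0$
\emph{separators}. In both strings, words of odd index collapse to $1$ and
words of even index collapse to $12$. Alice has two more words than Bob. Each
string has length at most $13NH$.

\begin{lem}\label{lem:gadget}
If $S\cap T\ne\emptyset$, then some warping path has at most five mismatches.
If $S\cap T=\emptyset$, then every warping path has at least $H$ mismatches.
Both claims remain true if any of the separators are lengthened.
\end{lem}

\begin{proof}
Suppose that $i\in S\cap T$, and let $s=4i$. Cut each string into three pieces,
as follows:
\[
\begin{array}{r@{\quad}r|c|l}
x: & \cdots\ g_{s-1}\ 0^H\ 12\ 0^H & 1^H & 0^H\ 12\ 0^H\ g_{s+3}\ \cdots\\[2pt]
y: & \cdots\ h_{s-1}\ 0^H & 1^H\,2 & 0^H\ h_{s+1}\ \cdots
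\end{array}
\]
The middle pieces are $g_{s+1}$ and $h_s$, and the two copies of $12$ in $x$
are $g_s$ and $g_{s+2}$. In the left pieces, pair $g_j$ with $h_j$ for $j<s$.
These words have the same collapse, so there is no mismatch. Then traverse
$0^H\,12\,0^H$ against the last separator of Bob's piece, with two mismatches.
The middle pieces need one mismatch. In the right pieces, traverse
$0^H\,12\,0^H$ against Bob's first separator, with two more mismatches. Then
pair $g_{j+2}$ with $h_j$ for $j>s$, again with no mismatch. This proves the
first claim.

For the second claim, take a warping path with fewer than $H$ mismatches. We
show that $S$ and $T$ intersect. The path visits every position of both
strings. So every run of length at least $H$ takes part in a cell of the path
whose letters are equal.

Say that a word of $x$ and a word of $y$ \emph{touch} if some cell of the path
has a position in each. No word touches two words. Otherwise the path would
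cross a whole separator of the other string while staying inside a word that
contains no $0$, which gives $H$ mismatches. Since the path is monotone,
touching is an order-preserving partial matching between the words.

Every word that contains $1^H$ is matched. This includes all of Bob's words, so
exactly two of Alice's words are unmatched. Let them be $g_s$ and $g_t$, with
$s<t$. Neither contains $1^H$. Therefore $s$ and $t$ are even, and
$\lfloor s/4\rfloor\in S$. Since $t\ge s+2$, the matching pairs $h_s$ with
$g_{s+1}$. The word $g_{s+1}$ has odd index and contains no $2$, so $h_s$
cannot contain $2^H$. As $s$ is even, this forces $s=4i$ with $i\in T$. Hence
$i\in S\cap T$.

The proof used only that each separator has length at least $H$.
\end{proof}

\begin{thm}[Theorem~\ref{thm:lower} restated]
Suppose that $\Sigma$ contains three points whose pairwise distances are within
a factor $\Delta$ of each other, and let $1\le\alpha\le n$. Then every
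interactive randomized protocol for $\alpha$-DTW uses
$\Omega(n/(\alpha\Delta))$ bits.
\end{thm}

\begin{proof}
Scale so that the three distances lie in $[1,\Delta]$. Let
$H=\lfloor5\alpha\Delta\rfloor+1$ and $N=\lfloor n/(13H)\rfloor$. If $N=0$,
then the claimed bound is a constant, and one bit is needed to tell zero
distance from nonzero distance. Otherwise apply Lemma~\ref{lem:gadget}. If the
sets intersect, an $\alpha$-approximation of $\dtw(x,y)$ is at most
$5\alpha\Delta<H$. If they are disjoint, it is at least $H$. Each player builds
a string without communication. So the protocol solves set disjointness, and
uses $\Omega(N)=\Omega(n/(\alpha\Delta))$ bits.
\end{proof}

The proof does not use the triangle inequality, so it also applies to costs
such as $|s-t|^2$. By lengthening the last separators, we may take both strings
to have length exactly $n$. Taking $H=6$ over the uniform metric shows that
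deciding whether $\dtw(x,y)\le5$ needs $\Omega(n)$ bits.

\subsection{Lower Bounds for Streaming and Quantum Protocols}\label{sub:stream}

\begin{cor}\label{cor:stream}
Fix a metric with at least three points. A randomized $p$-pass streaming
algorithm for $\alpha$-DTW needs $\Omega(n/(\alpha p))$ bits of memory. This
holds whether the stream presents $x$ followed by $y$, or presents the pairs
$(x_1,y_1),\dots,(x_n,y_n)$ in order. A quantum protocol for $\alpha$-DTW needs
$\Omega(\sqrt{n/\alpha})$ qubits.
\end{cor}

\begin{proof}
The quantum bound follows from the same reduction and~\cite{Raz03}. If $x$
precedes $y$ in the stream, the players simulate the algorithm by exchanging
its memory $2p-1$ times.

For the stream of pairs, build the instance with lengths at most
$\lfloor n/2\rfloor$. Lengthen the last separator of $x$ and the first
separator of $y$ until both strings have length $n$. Lemma~\ref{lem:gadget}
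still applies. Now $y$ is constantly $0$ on the first half of the stream, and
$x$ is constantly $0$ on the second half. So Alice can generate the first half
and Bob the second, and the same simulation works.
\end{proof}

\begin{thebibliography}{BCKWY19}

\bibitem[ABW15]{ABW15}
A.~Abboud, A.~Backurs, and V.~Vassilevska Williams.
Tight hardness results for LCS and other sequence similarity measures.
In \emph{FOCS}, 2015.

\bibitem[BCKWY19]{BCKWY19}
V.~Braverman, M.~Charikar, W.~Kuszmaul, D.~P. Woodruff, and L.~F. Yang.
The one-way communication complexity of dynamic time warping distance.
In \emph{SoCG}, 2019. arXiv:1903.03520.

\bibitem[BGK26]{BGK26}
I.~Boneh, S.~Golan, and T.~Kociumaka.
Dynamic time warping in the low-distance regime.
arXiv:2609.40249, 2026.

\bibitem[BK15]{BK15}
K.~Bringmann and M.~K\"unnemann.
Quadratic conditional lower bounds for string problems and dynamic time warping.
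In \emph{FOCS}, 2015.

\bibitem[CKW23]{CKW23}
A.~Cassis, T.~Kociumaka, and P.~Wellnitz.
Optimal algorithms for bounded weighted edit distance.
In \emph{FOCS}, 2023.

\bibitem[DS17]{DS17}
A.~Driemel and F.~Silvestri.
Locality-sensitive hashing of curves.
In \emph{SoCG}, 2017.

\bibitem[FRT04]{FRT04}
J.~Fakcharoenphol, S.~Rao, and K.~Talwar.
A tight bound on approximating arbitrary metrics by tree metrics.
\emph{Journal of Computer and System Sciences}, 69(3):485--497, 2004.

\bibitem[KPS21]{KPS21}
T.~Kociumaka, E.~Porat, and T.~Starikovskaya.
Small-space and streaming pattern matching with $k$ edits.
In \emph{FOCS}, 2021.

\bibitem[KS92]{KS92}
B.~Kalyanasundaram and G.~Schnitger.
The probabilistic communication complexity of set intersection.
\emph{SIAM Journal on Discrete Mathematics}, 5(4):545--557, 1992.

\bibitem[KS24]{KS24}
M.~Kouck\'y and M.~Saks.
Almost linear size edit distance sketch.
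In \emph{STOC}, 2024.

\bibitem[Kus19]{Kus19}
W.~Kuszmaul.
Dynamic time warping in strongly subquadratic time: Algorithms for the
low-distance regime and approximate evaluation.
In \emph{ICALP}, 2019.

\bibitem[Orl91]{Orl91}
A.~Orlitsky.
Interactive communication: Balanced distributions, correlated files, and
average-case complexity.
In \emph{FOCS}, 1991.

\bibitem[Raz92]{Raz92}
A.~A. Razborov.
On the distributional complexity of disjointness.
\emph{Theoretical Computer Science}, 106(2):385--390, 1992.

\bibitem[Raz03]{Raz03}
A.~A. Razborov.
Quantum communication complexity of symmetric predicates.
\emph{Izvestiya: Mathematics}, 67(1):145--159, 2003.

\bibitem[SC78]{SC78}
H.~Sakoe and S.~Chiba.
Dynamic programming algorithm optimization for spoken word recognition.
\emph{IEEE Transactions on Acoustics, Speech, and Signal Processing},
26(1):43--49, 1978.

\bibitem[Wan26]{Wan26}
J.~Wang.
Fine-grained hardness of approximating dynamic time warping.
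arXiv:2610.09233, 2026.

\end{thebibliography}

\end{document}
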